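\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ran}{\mathop{\mathrm{ran}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\d}{\mathrm{d}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{ass}{Assumption}

\title{Adiabatic theorem for quantum stochastic equations with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an adiabatic theorem for the equation
$$\eps\,\d X(s)=L_1(s)X(s)\,\d s+\sqrt\eps L_2(s)X(s)\,\d B_s$$
when the coefficients depend on the past of the noise and the evolution is contracting only in mean square. This includes quantum filtering with feedback. The subspace being followed must be invariant, but need not consist of stationary states. Under a gap condition we obtain a convergent expansion whose $n$-th term is bounded by $(C\eps)^{n/2}$. For all $n$ it suffices that the subspace has $3/2$ derivatives, and this exponent is optimal. We also remove the gap condition at leading order, and find the limit law of the tunneling for noise that does not commute with the Hamiltonian.
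\end{abstract}

This article concerns the limit $\eps\to0$ of the It\^o equation
\begin{equation}\label{eq}
\eps\,\d X(s)=L_1(s)X(s)\,\d s+\sqrt\eps L_2(s)X(s)\,\d B_s,\qquad 0\le s\le1,
\end{equation}
with bounded operators $L_1,L_2$ on a Hilbert space $\mathcal H$. The stochastic Schr\"odinger equation of a slowly driven system has this form, and so does the linear version of Belavkin's filtering equation \cite{Bel,BG}. In a feedback loop the operators are functions of the past of the Brownian motion $B$.

The adiabatic theory of Eq.~(\ref{eq}) is due to Fraas \cite{F}. He takes deterministic $C^{N+2}$ coefficients and assumes that
\begin{enumerate}
\item[(F1)] $L_2^*=-L_2$ and $L_1-\frac12L_2^2$ is dissipative,
\item[(F2)] $0$ is a uniformly isolated discrete eigenvalue of $L_1$,
\item[(F3)] $\ker L_1\subset\ker L_2$.
\end{enumerate}
His main theorem \cite[Theorem 6]{F} provides solutions
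\begin{equation}\label{fraas}
X=\sum_{n=0}^N\eps^n\big(\eps^{-1/2}I_n+a_n+b_n\big)+O(\eps^{N+1/2}).
\end{equation}
Here $a_n,b_n$ are the coefficients of the deterministic theory \cite{AFGG}, and $I_n(s)$ is the backward integral $\int_0^sU_\eps(s,t)L_2(t)b_n(t)\,\d B_t$, which contains the exact propagator. For a dephasing noise he deduces that the tunneling is asymptotically a sum of independent exponential variables. He names feedback and filtering as the next problems, (F3) as the strongest restriction, and the presence of the exact propagator as the chief drawback of (\ref{fraas}).

Caldera, De Silva, Kumara and Fernando \cite{CDKF} recently proved a mean-square estimate that is uniform in time. It applies in finite dimension to deterministic Hamiltonians $H$ with $L_2=-i\sigma\eps^\gamma H$, and gives convergence for $\gamma>0$ but not for $\gamma=0$. Adiabatic theorems for the averaged state are found in \cite{AFGG,OC}, and singular limits of quantum stochastic equations with constant coefficients in \cite{BHS}.

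We allow adapted coefficients throughout and weaken (F1) to contraction in mean square. The results are as follows.
\begin{enumerate}
\item[(i)] Condition (F3) is automatic (Proposition~\ref{kernel}). Moreover, the kernel can be replaced by any gapped invariant subspace, on which $L_2$ need not vanish.
\item[(ii)] In this generality the solution is the sum of a series whose terms do not contain the exact propagator, and the $n$-th term is at most $(C\eps)^{n/2}$. The regularity required does not grow with $n$ (Theorem~\ref{main}).
\item[(iii)] Expansion (\ref{fraas}) itself holds uniformly in time, with $N+\frac32$ derivatives of $L_1$ and no regularity of $L_2$ (Theorem~\ref{local}).
\item[(iv)] At leading order no gap is needed (Theorem~\ref{nogap}).
\item[(v)] The rate $\sqrt\eps$ and the regularity in (ii) are optimal (Proposition~\ref{sharp}). For unitary evolutions controlled by a diffusion, a gapped kernel of finite dimension is followed exactly when its projection has no martingale part (Proposition~\ref{dich}).
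\item[(vi)] Without commutativity, and in any dimension, the rescaled tunneling tends to a shifted Gaussian quadratic form, provided the symmetries of the system vary regularly (Theorem~\ref{law}).
\end{enumerate}

Several ideas are borrowed. The comparison evolution is Kato's \cite{K}, and it was used with noise in \cite{CDKF}. Expanding around it goes back to Avron, Seiler and Yaffe \cite{ASY}, and solving their commutator equation only approximately goes back to Avron and Elgart \cite{AE}. Our integration by parts is a form of the corrector method \cite{PSV}. What makes feedback accessible is that we apply it inside an energy inequality. No backward integral is then needed.

Section~\ref{calculus} collects the stochastic tools. Section~\ref{basic} contains the assumptions and the main statements, and Section~\ref{schr} the quantum applications. Both expansions are proved in Section~\ref{full}.

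The space $\mathcal H$ is separable, with scalar product $(\cdot,\cdot)$, and $0<\eps\le1$. The filtration satisfies the usual conditions, $\mathcal F_0$ is trivial, and $B$ is a real Brownian motion for it. All processes are progressively measurable, operator valued ones in the sense of Bochner. \emph{Bounded} means bounded by a deterministic constant, and $L_1,L_2$ are always bounded. A process is \emph{Lipschitz} if $F(s)=F(0)+\int_0^s\dot F\,\d t$ with bounded $\dot F$. Constants $C$ depend only on the bounds in the hypotheses. We use the norms
$$
\|Y\|_*=\sup_\tau\E\big[\|Y(\tau)\|^2\big]^{1/2},\qquad
\|Y\|_p=\E\big[\sup_s\|Y(s)\|^p\big]^{1/p},
$$
where $\tau$ runs over stopping times with values in $[0,1]$.

\section{A one-sided stochastic calculus}\label{calculus}

We say that $Y$ is \emph{driven by} $g$ if
$$
\d Y=\eps^{-1}L_1Y\,\d s+\eps^{-1/2}L_2Y\,\d B+g\,\d s .
$$
All such processes below come from linear systems with bounded coefficients. They exist, are unique, and have $\|Y\|_p<\infty$ for all $p$ at fixed $\eps$ \cite[Chapter 7]{DZ}. In particular, the stochastic integrals that occur are martingales.

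For an operator $Z$ put
$$
\cG(Z)=L_1^*Z+ZL_1+L_2^*ZL_2,\qquad \cM(Z)=L_2^*Z+ZL_2 .
$$
If $Y,\tilde Y$ are driven by $g,\tilde g$ and $\d Z=Z'\d s+Z''\d B$, then It\^o's formula gives
\begin{align}
\d(Y,Z\tilde Y)={}&\big\{\eps^{-1}(Y,\cG(Z)\tilde Y)+(g,Z\tilde Y)+(Y,Z\tilde g)\big\}\,\d s\nonumber\\
&+\big(Y,[Z'+\eps^{-1/2}\cM(Z'')]\tilde Y\big)\,\d s\label{ito}\\
&+\big(Y,[Z''+\eps^{-1/2}\cM(Z)]\tilde Y\big)\,\d B.\nonumber
\end{align}
Operator valued stochastic integration is not required. Our $Z$ will be Lipschitz, or a smooth function of a finite dimensional diffusion, or, between consecutive stopping times, an affine function of a scalar It\^o process.

To describe feedback, fix a signal $\xi$ in $\mathbb R^\ell$ with $\d\xi=\mu\,\d s+\sigma\,\d B$ and bounded $\mu,\sigma$. For $0<\alpha\le\frac12$, we call a bounded process $F$ \emph{$\alpha$-regular} if
$$
\|F(s)-F(t)\|\le C\rho(s,t)^\alpha,\qquad \rho(s,t)=|s-t|+|\xi_s-\xi_t|^2 .
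$$
Uniformly $\alpha$-H\"older processes are $\alpha$-regular, and bounded Lipschitz functions of $(s,\xi_s)$ are $\frac12$-regular. The class is stable under sums, products, adjoints and bounded inverses.

\begin{lem}[Smoothing]\label{smooth}
If $Z$ is $\alpha$-regular, there is a process $Z_\eps$ to which (\ref{ito}) applies and for which
$$
\|Z-Z_\eps\|+\eps\|Z_\eps'\|+\sqrt\eps\|Z_\eps''\|\le C\eps^\alpha .
$$
\end{lem}
{\bf Proof:} Let $\tau_{-1}=\tau_0=0$ and $\tau_{k+1}=1\wedge\inf\{s>\tau_k:\rho(s,\tau_k)=\eps\}$. By continuity of $\xi$ these times reach $1$ after finitely many steps. For $\tau_k<1$ and $\tau_k\le s\le\tau_{k+1}$ set
$$
Z_\eps(s)=Z(\tau_{k-1})+\eps^{-1}\rho(s,\tau_k)\big(Z(\tau_k)-Z(\tau_{k-1})\big).
$$
This process is continuous and adapted. Both $Z(\tau_k)-Z(\tau_{k-1})$ and $Z(s)-Z(\tau_k)$ have norm at most $C\eps^\alpha$. Since $|\xi_s-\xi_{\tau_k}|\le\sqrt\eps$, the drift of $\rho(s,\tau_k)$ is at most $C$ and its diffusion coefficient at most $C\sqrt\eps$ in absolute value. \hfill$\square$

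\begin{lem}[Approximate solutions]\label{approx}
Let $G$ be a bounded operator process on a separable Hilbert space. Let $h$ be a square integrable process with $h\in\overline{\ran G}$ for almost every $(s,\omega)$. Then $h$ is a limit in $L^2(\d s\,\d\mathbb P)$ of processes $Gc$ with $c$ Lipschitz. If $G$ and $h$ are deterministic, $c$ can be chosen deterministic.
\end{lem}
{\bf Proof:} Truncation and averaging over $[s-\delta,s]$ show that Lipschitz processes are dense among square integrable ones. A process $k$ orthogonal to all $Gc$ therefore satisfies $G^*k=0$ almost everywhere, and so it is orthogonal to $h$. The deterministic case is the same argument in $L^2(\d s)$. \hfill$\square$

\section{Assumptions and main results}\label{basic}

Let $P$ be a process of nonzero orthogonal projections and $Q=1-P$. We call $\{Z:Z=QZP\}$ the \emph{corner}, and define
$$
\cS(Z)=Q\,\cG(QZP)\,P .
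$$

\begin{ass}\mbox{}
\begin{enumerate}
\item[(A)] $\Delta:=-(L_1+L_1^*+L_2^*L_2)\ge0$.
\item[(B)] $P$ is Lipschitz and $QL_1P=QL_2P=0$.
\item[(C)] $\cS$ is invertible on the corner, with uniformly bounded inverse.
\item[(D)] $\dot P$ and $\cS$ are $\alpha$-regular.
\end{enumerate}
\end{ass}

By (\ref{ito}) with $Z=1$, condition (A) makes $\|X\|^2$ a supermartingale. Condition (F1) is (A) together with $L_2^*=-L_2$. Condition (C) is the gap condition: for $L_1=-iH$ and $L_2=0$ it asks that the commutator equation of \cite{ASY} be solvable. Condition (D) holds if $\dot P,L_1,L_2$ are $\alpha$-regular.

\begin{prop}\label{kernel}
Under (A), $\ker L_1=\ker L_1^*\subset\ker L_2$.
\end{prop}
{\bf Proof:} If $L_1x=0$ or $L_1^*x=0$, then $0\le(x,\Delta x)=-\|L_2x\|^2$. Hence $L_2x=0$ and $\Delta x=0$, so that $(L_1+L_1^*)x=0$. \hfill$\square$

\medskip
We speak of the \emph{stationary case} when $\ran P=\ker L_1$, as in \cite{F}. The invariance in (B) is then automatic and $\cS(Z)=L_1^*QZP$. Thus (C) says that $L_1$ has a uniformly bounded inverse on $\ran Q$, which we denote by $L_1^{-1}$. In this case (D) places no condition on $L_2$.

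Let $K=[\dot P,P]=-K^*$. The parallel transport $T$ solves $\dot T=KT$ with $T(0)=1$. It is unitary and satisfies $T(s)P(0)=P(s)T(s)$ \cite{K}. Given a unit vector $x$, let $X$ solve Eq.~(\ref{eq}) with $X(0)=x$. Define $X_0,X_1,\dots$ by $X_{-1}=0$ and
\begin{equation}\label{terms}
\d X_n=(\eps^{-1}L_1+K)X_n\,\d s+\eps^{-1/2}L_2X_n\,\d B-KX_{n-1}\,\d s,
\end{equation}
with $X_0(0)=x$ and $X_n(0)=0$ for $n\ge1$.

The \emph{adiabatic evolution} $X_0$ does not tunnel. Indeed, (B) gives
\begin{equation}\label{GQ}
\cG(Q)=-Q\Delta Q-QL_2^*PL_2Q\le0,\qquad K^*Q+QK+\dot Q=0 .
\end{equation}
By (\ref{ito}), $\|QX_0\|^2$ is a supermartingale, and so $x\in\ran P(0)$ implies $X_0(s)\in\ran P(s)$. For such $x$, in the stationary case, $X_0(s)=T(s)x$. If $P$ commutes with $L_1,L_2$, the same computation for $\|PX_1\|^2$, together with $PKP=0$, shows that
\begin{equation}\label{PX1}
PX_1=0\qquad\text{for }x\in\ran P(0).
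\end{equation}
The higher terms are built from the adiabatic evolution alone. In finite dimension, writing $X_0=U_0x$, they are the iterated Lebesgue integrals
\begin{equation}\label{dyson}
X_n(s)=-U_0(s)\int_0^sU_0(t)^{-1}K(t)X_{n-1}(t)\,\d t .
\end{equation}

\begin{thm}\label{main}
Assume (A)--(D) and put $R_n=X-\sum_{k=0}^{n-1}X_k$. There is a constant $C$, independent of $\eps$, $x$ and $n\ge1$, such that
$$
\|X_n\|_*+\|R_n\|_*\le(C\eps^\alpha)^n .
$$
If $L_2^*=-L_2$, then also, with $C$ independent of $p\ge2$,
$$
\|X_n\|_p+\|R_n\|_p\le(C\sqrt p\,\eps^\alpha)^n .
$$
\end{thm}

The proof is in Section~\ref{full}. Since $C$ depends only on the bounds in the assumptions, the coefficients may depend on $\eps$. The next result uses neither (C) nor (D), so $L_1,L_2$ need only be measurable in time.

\begin{thm}[No gap]\label{nogap}
Let $L_1,L_2,P$ be independent of $\eps$ and satisfy (A) and (B). Assume one of the following.
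\begin{enumerate}
\item[(a)] $\ran P=\ker L_1$ for almost every $(s,\omega)$.
\item[(b)] $P$ has finite rank and $\cS$ is injective on the corner for almost every $(s,\omega)$. In addition, either $L_1,L_2,P$ are deterministic or $P(L_2+L_2^*)P=0$.
\end{enumerate}
Then $\|X-X_0\|_*\to0$ for every $x\in\ran P(0)$.
\end{thm}
{\bf Proof:} In case (a) let $\Pi$ be the rank one projection onto $X_0=Tx$. In case (b) let $\Pi=P$. Define $G(Z)=\cG(Z)\Pi$ on Hilbert--Schmidt operators. We claim that $\dot P\Pi\in\overline{\ran G}$ almost everywhere.

In case (a) we have $G(Z)=L_1^*Z\Pi$ and $\dot PX_0\in\ran Q=\overline{\ran L_1^*}$, which proves the claim. In case (b), $G$ agrees with $\cS$ on the corner, and $\dot PP$ lies in the corner. Freeze $(s,\omega)$. By It\^o's formula, $(y,e^{t\cS}(Z)\tilde y)=\E(Y(t),Z\tilde Y(t))$, where $Y,\tilde Y$ start at $y,\tilde y$ and solve the autonomous equations with $\eps=1$ and coefficients $QL_jQ$ and $PL_jP$. Both pairs satisfy (A), so $e^{t\cS}$ is a contraction in operator norm. As $P$ has finite rank, it is a bounded semigroup on the corner in Hilbert--Schmidt norm. The mean ergodic theorem \cite[Section V.4]{EN} states that a Hilbert space is the direct sum of the kernel and the closed range of the generator of a bounded semigroup. The claim follows from injectivity.

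Given $\delta>0$, Lemma~\ref{approx} yields a Lipschitz $Z$ such that $R=\dot P\Pi-\cG(Z)\Pi$ has $\E\int_0^1\|R\|^2\d s\le\delta^2$. We always have $\|X\|_*,\|X_0\|_*\le1$. Moreover, either $R$ can be taken deterministic, or $\|X_0\|^2$ has no martingale part and $\|X_0\|\le1$. In both cases $\E\int_0^1\|RX_0\|^2\d s\le\delta^2$.

The difference $e=X-X_0$ is driven by $-\dot PX_0$. By (\ref{ito}) for the identity operator,
$$
\E\|e(\tau)\|^2\le2\Big|\E\int_0^\tau(e,\dot PX_0)\,\d s\Big|
\le4\delta+2\Big|\E\int_0^\tau(e,\cG(Z)X_0)\,\d s\Big| .
$$
By (\ref{ito}) for $(e,ZX_0)$, the last term is at most $C_\delta\eps$. Let $\eps\to0$ and then $\delta\to0$. \hfill$\square$

\begin{rem}\rm
The additional condition in (b) cannot be dropped. On $\mathbb C^2$ take a smooth deterministic $P$ of rank one, constant on $[0,\frac12]$, with $P(1)P(0)=0$. Let
$$L_2=1,\qquad L_1=-\tfrac12-i\kappa Q,\qquad \kappa(s)=\exp(-B_{s\wedge1/2}^2).$$
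On the corner $\cS=i\kappa\ne0$. The solution is $X=wy$, with $w=\exp(B_s/\sqrt\eps-s/\eps)$ and $\eps\dot y=-i\kappa Qy$. Under the probability $w(1)^2\d\mathbb P$, the variable $B_{1/2}$ is Gaussian with mean $\eps^{-1/2}$ and variance $\frac12$. Hence $\kappa(1)/\eps\to0$ and $y(1)\to x$ in that probability, and $\E\|Q(1)X(1)\|^2\to1$.
\end{rem}

Additional smoothness does not improve the rate $\sqrt\eps$, and less H\"older regularity does not give it.

\begin{prop}[Optimality]\label{sharp}\mbox{}
\begin{enumerate}
\item[(a)] Consider the stationary case with (B), (C), $\Delta=0$ and Lipschitz $L_1,\dot P$. For $x\in\ran P(0)$ put $a=Tx$ and $c=(L_1^*)^{-1}\dot a$. Then
$$
\E\|X(s)-a(s)\|^2=\eps\,\E\int_0^s\|L_2c\|^2\d t+O(\eps^{3/2}).
$$
\item[(b)] For each $0<\alpha<\frac12$ there are deterministic coefficients satisfying (A)--(D), and a vector $x$, with $\limsup_{\eps\to0}\eps^{-\alpha}\|X(1)-X_0(1)\|>0$.
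\end{enumerate}
\end{prop}
{\bf Proof:} (a) The process $e=X-a$ is driven by $-L_1^*c$, so $\E\|e(s)\|^2=-2\re\E\int_0^s(c,L_1e)\,\d t$. The drift of $(c,e)$ is $(\dot c,e)+\eps^{-1}(c,L_1e)-(c,L_1^*c)$. Since $\|e\|_*\le C\sqrt\eps$ by Theorem~\ref{main},
$$
\E\int_0^s(c,L_1e)\,\d t=\eps\,\E\int_0^s(c,L_1^*c)\,\d t+O(\eps^{3/2}).
$$
Finally, $\Delta=0$ gives $-2\re(c,L_1^*c)=\|L_2c\|^2$.

(b) On $\mathbb C^2$ let $P$ project onto $(\cos\theta,\sin\theta)$, where $\theta(0)=0$ and $\dot\theta$ is the $\alpha$-H\"older function $\sum_{k\ge1}2^{-k\alpha}\cos(2^{k+1}\pi s)$. Take $L_1=-iQ$, $L_2=0$ and $x=(1,0)$. For $\eps^{-1}=2^{k+1}\pi$, Eq.~(\ref{dyson}) gives
$$\|X_1(1)\|=\Big|\int_0^1e^{it/\eps}\dot\theta(t)\,\d t\Big|=2^{-k\alpha-1},$$
while $\|R_2(1)\|\le C\eps^{2\alpha}$. \hfill$\square$

\section{Filtering and stochastic Schr\"odinger equations}\label{schr}

The linear filtering equation has $L_2=V$ and $L_1=-iH-\frac12V^*V$, with $H$ self-adjoint and $V$ arbitrary. This is the case $\Delta=0$, in which $\|X\|^2$ is a martingale. The physical law of the measurement record $B$ is $\d\widehat{\mathbb P}=\|X(1)\|^2\d\mathbb P$. Under this law the conditional state $\psi=X/\|X\|$ solves the nonlinear filtering equation \cite{BG}. Put $\psi_0=X_0/\|X_0\|$. The denominators never vanish, since their squares solve scalar linear It\^o equations with bounded coefficients.

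\begin{cor}
Under (B)--(D), for every $\delta>0$,
$$
\widehat{\mathbb P}\Big(\sup_s\|\psi(s)-\psi_0(s)\|\ge\delta\Big)\le C\eps^{2\alpha}/\delta^2 .
$$
\end{cor}
{\bf Proof:} We have $\|X\|\,\|\psi-\psi_0\|\le2\|X-X_0\|$. Hence $\widehat\E\|\psi(\tau)-\psi_0(\tau)\|^2\le4\|R_1\|_*^2$ for every stopping time. Stop when the distance first reaches $\delta$. \hfill$\square$

\medskip
In the rest of this section
\begin{equation}\label{sse}
L_1=-iH-\tfrac12\Gamma^2,\qquad L_2=-i\Gamma,
\end{equation}
with self-adjoint $H,\Gamma$. For $x\in\ran P(0)$ the tunneling is $T_\eps(s)=\|Q(s)X(s)\|^2$.

If $HP=EP$ and $\Gamma P=\gamma P$ for real $E,\gamma$, then on the corner
\begin{equation}\label{eigen}
\cS(Z)=\big[i(H-E)-\tfrac12(\Gamma-\gamma)^2\big]Z .
\end{equation}
In particular, Theorem~\ref{main} applies with $\alpha=\frac12$ to the model of \cite{CDKF} at fixed noise amplitude. It gives $\E\sup_s\|X-X_0\|^2\le C\eps$ in the case where their estimate is inconclusive.

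The next statement identifies the feedback laws that are compatible with adiabatic motion. Let $\d\xi=\mu(\xi)\d s+\sigma(\xi)\d B$, where time may be one of the coordinates, and let $H,\Gamma$ be functions of $\xi_s$. Suppose that these four functions are smooth, bounded with all their derivatives, and independent of $\eps$. Suppose also that, as a function on $\mathbb R^\ell$, $L_1$ has a kernel of constant finite dimension and a uniformly bounded inverse on its orthogonal complement. By the Riesz formula, the projection $P$ onto the kernel is then such a smooth function as well, and $\d P=P'\d s+P''\d B$.

\begin{prop}\label{dich}
In this setting, $\E\,T_\eps(s)\to0$ for all $s$ and all $x\in\ran P(0)$ if and only if $P''=0$ almost everywhere. In that case (A)--(D) hold with $\alpha=\frac12$.
\end{prop}
{\bf Proof:} If $P''=0$, then $\dot P=P'$ is a bounded Lipschitz function of $\xi$, and Theorem~\ref{main} applies.

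For the converse, note that $L_jP=PL_j=0$ and $\cG(Q)=0$. Thus (\ref{ito}) gives
$$
\E\,T_\eps(s)=-\E\int_0^s\big(X,[P'+\eps^{-1/2}\cM(P'')]X\big)\,\d t .
$$
From $P^2=P$ we get $PP''P=QP''Q=0$ and $-PP'P=P(P'')^2P$. Consequently $\cM(P'')=\cG(Z)$ for $Z=Z_1+Z_1^*$ with $Z_1=(L_1^*)^{-1}L_2^*P''P$. This $Z$ is again a smooth function of $\xi$ with bounded derivatives. By (\ref{ito}) and $\|X\|=1$,
$$
\eps^{-1/2}\,\E\int_0^s(X,\cG(Z)X)\,\d t=-\E\int_0^s(X,\cM(Z'')X)\,\d t+O(\sqrt\eps).
$$
The last integrand is bounded by $C\|L_2X\|\le C\sqrt{T_\eps}$. Therefore
$$
\E\,T_\eps(1)=\E\int_0^1\|P''PX\|^2\d t+O\Big(\sqrt\eps+\int_0^1\E\sqrt{T_\eps}\,\d t\Big).
$$
Sum this over an orthonormal basis of $\ran P(0)$. The corresponding solutions remain orthonormal. If $\Pi$ projects onto their span, then $P-P\Pi P\ge0$, and its trace is the sum of their tunnelings. If these tend to zero, we obtain $\E\int_0^1\tr(P''PP'')\,\d t=0$. Hence $P''P=0$, and so $P''=0$. \hfill$\square$

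\medskip
We now determine the law of the tunneling. Let $H,\Gamma$ be adapted and independent of $\eps$, with $C^2$ paths and bounded derivatives. Consider the stationary case with (C). For a unit vector $x\in\ran P(0)$ put
$$
a=Tx,\qquad c=(L_1^*)^{-1}\dot a,\qquad f=L_2^*c,\qquad m(s)=\int_0^s\|f\|^2\d t .
$$
Regard $\mathcal H$ as a real Hilbert space with scalar product $\langle\cdot,\cdot\rangle=\re(\cdot,\cdot)$. Traces and determinants below refer to this space, and $f\otimes f=f\langle f,\cdot\rangle$. Let $\mathcal K$ be the space of its symmetric Hilbert--Schmidt operators. Let $\mathcal C(s)\subset\mathcal K$ consist of those that commute with $iH(s)$ and $i\Gamma(s)$.

We assume that there is a Lipschitz process $\mathbf P$ of orthogonal projections on $\mathcal K$ with $\ran\mathbf P=\mathcal C$ almost everywhere. By Rellich's theorem on analytic eigenprojections, this is automatic for deterministic matrices $H,\Gamma$ that are analytic on $[0,1]$. With $\mathbf T$ the parallel transport of $\mathbf P$, define
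$$
\Sigma(s)=\int_0^s\mathbf T(t)^{-1}\mathbf P(t)\big(f(t)\otimes f(t)\big)\,\d t .
$$

\begin{thm}\label{law}
Fix $s$, and write $m=m(s)$ and $\Sigma=\Sigma(s)$. Then $\Sigma\ge0$ and $\tr\Sigma\le m$. For every $\lambda\ge0$ and every bounded real random variable $\Phi$,
$$
\lim_{\eps\to0}\E\big[\Phi\,e^{-\lambda T_\eps(s)/\eps}\big]
=\E\big[\Phi\,e^{-\lambda(m-\tr\Sigma)}\det(1+2\lambda\Sigma)^{-1/2}\big].
$$
Thus $T_\eps(s)/\eps$ converges in law to $\|\zeta\|^2+m-\tr\Sigma$, where, given the coefficients, $\zeta$ is a centered Gaussian vector with covariance $\Sigma$.
\end{thm}
{\bf Proof:} Let $U(t)$ be the propagator from time $0$. It is unitary: by the substitution of Doss \cite{Doss}, $e^{iB_t\Gamma(t)/\sqrt\eps}U(t)$ solves, path by path, an ordinary differential equation with a bounded skew-adjoint generator.

\emph{Step 1: reduction to a martingale.} For Lipschitz $u$, It\^o's formula for $(u,Uy)$, $y\in\mathcal H$, gives
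\begin{multline}\label{parts}
\int_0^sU^*L_1^*u\,\d t+\sqrt\eps\int_0^sU^*L_2^*u\,\d B\\
=\eps\Big(U(s)^*u(s)-u(0)-\int_0^sU^*\dot u\,\d t\Big).
\end{multline}
For $u=a$ the left side vanishes, so $U(s)^*(X(s)-a(s))=-\int_0^sU^*L_1^*c\,\d t$. By (\ref{parts}) with $u=c$, this equals $\sqrt\eps M(s)$ up to an error of norm at most $C\eps$, where
$$M(t)=\int_0^tU^*f\,\d B .$$
By (\ref{PX1}) and Theorem~\ref{main}, $\|P(X-a)\|_*\le C\eps$. Hence $T_\eps(s)/\eps-\|M(s)\|^2\to0$ in probability. We also record that (\ref{parts}) and Lemma~\ref{approx} imply, without use of the gap,
\begin{equation}\label{avg}
\int_0^sU^*h\,\d t\to0\ \text{ in }L^2\quad\text{for square integrable }h\perp\ker L_1 .
\end{equation}

\emph{Step 2: the quadratic variation.} The orthogonal map $\mathbf U(S)=USU^*$ is the propagator of an equation of the form (\ref{eq}) on $\mathcal K$, with
$$
\mathbf L_2=[-i\Gamma,\,\cdot\,],\qquad\mathbf L_1=[-iH,\,\cdot\,]+\tfrac12\mathbf L_2^2 .
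$$
Both commutators are antisymmetric on $\mathcal K$. Therefore (A) holds and $\ker\mathbf L_1=\mathcal C$. Theorem~\ref{nogap}(a) and (\ref{avg}) apply to $\mathbf U$, as their proofs also work over the reals. The tensor quadratic variation of $M$ is
$$
\Sigma_\eps=\int_0^s\mathbf U^*(f\otimes f)\,\d t,\qquad\Sigma_\eps\ge0,\qquad\tr\Sigma_\eps=m .
$$
The contribution of $(1-\mathbf P)(f\otimes f)$ tends to zero by (\ref{avg}). Write $\mathbf P(f\otimes f)=\mathbf Ty$, where $y$ is a bounded process in $\ran\mathbf P(0)$. By Theorem~\ref{nogap}, $\mathbf U-\mathbf T$ tends to zero on each fixed vector of $\ran\mathbf P(0)$. Expanding $y$ in a fixed orthonormal basis and using $\|\mathbf U-\mathbf T\|\le2$, we find $(\mathbf U-\mathbf T)y\to0$ in $L^2(\d t\,\d\mathbb P)$. Thus $\Sigma_\eps\to\Sigma$ in $L^2(\mathbb P;\mathcal K)$. It follows that $\Sigma\ge0$ and, by Fatou's lemma, that $\tr\Sigma\le m$.

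\emph{Step 3: finite dimensional projections.} We follow the usual proof of the stable martingale limit theorem, cf.\ \cite{JS}. For $v\in\mathcal H$ let $\phi=\langle v,U^*f\rangle$, and consider the bounded martingale
$$\mathcal E(t)=\exp\Big(i\int_0^t\phi\,\d B+\frac12\int_0^t\phi^2\d t'\Big).$$
By the Riesz representation theorem there is a real square integrable process $h$, independent of $\eps$, such that $\E[\Phi\int_0^1k\,\d B]=\E\int_0^1hk\,\d t$ for all square integrable $k$. Hence
$$
\E\big[\Phi(\mathcal E(s)-1)\big]=i\,\E\int_0^sh\phi\,\mathcal E\,\d t
=i\,\E\Big[\mathcal E(s)\int_0^sh\phi\,\d t\Big].
$$
This tends to zero by (\ref{avg}), because $hf\perp\ker L_1$. Replacing $\Phi$ by $\Phi e^{-\langle v,\Sigma v\rangle/2}$ and using Step 2, we get $\E[\Phi e^{i\langle v,M(s)\rangle}]\to\E[\Phi e^{-\langle v,\Sigma v\rangle/2}]$. Let $\Pi$ be a deterministic orthogonal projection of finite rank. Integration over Gaussian $v$ with covariance $2\lambda\Pi$ yields
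\begin{equation}\label{fd}
\E\big[\Phi e^{-\lambda\|\Pi M(s)\|^2}\big]\to\E\big[\Phi\det(1+2\lambda\Pi\Sigma\Pi)^{-1/2}\big].
\end{equation}

\emph{Step 4: the remaining directions.} Put $M^\perp=(1-\Pi)M$, $k=(1-\Pi)U^*f$ and $\Sigma_\eps^\perp=(1-\Pi)\Sigma_\eps(1-\Pi)$. By It\^o's formula,
$$
\delta:=\E\big[(\|M^\perp(s)\|^2-\tr\Sigma_\eps^\perp)^2\big]=4\,\E\int_0^s\langle M^\perp,k\rangle^2\d t .
$$
Divide $[0,s]$ into $n$ equal intervals with left endpoints $t_j$. Since $k$ is bounded, $\E\|M^\perp(t_j)\|^4\le C$, and $\E\|M^\perp(t)-M^\perp(t_j)\|^2\le C/n$ on the $j$-th interval. Thus
$$
\delta\le\frac Cn+8\sum_j\E\big\langle M^\perp(t_j),\Sigma_\eps^\perp M^\perp(t_j)\big\rangle
\le\frac Cn+Cn\,\E\big[\|\Sigma_\eps^\perp\|^2\big]^{1/2}.
$$
By Step 2, the right side vanishes if we let first $\eps\to0$, then $\Pi\uparrow1$, and then $n\to\infty$. Moreover, $\tr\Sigma_\eps^\perp\to m-\tr\Pi\Sigma$ in probability as $\eps\to0$. Apply (\ref{fd}) with $\Phi e^{-\lambda(m-\tr\Pi\Sigma)}$ in place of $\Phi$, and let $\Pi\uparrow1$. Together with Step 1 this proves the theorem. \hfill$\square$

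\medskip
Three cases with deterministic coefficients show the range of possible laws.
\begin{enumerate}
\item[(i)] Let $H,\Gamma$ be commuting matrices, with $\Gamma\ge0$ of simple spectrum. On $\ran Q$, the space $\mathcal C$ is spanned by the eigenprojections $P_k$, and these are parallel. Hence $\Sigma=\frac12\sum_km_kP_k(0)$, where $m_k=\int_0^s\|P_kf\|^2\d t$. The limit is the sum of independent exponential variables found in \cite[Theorem 5]{F}.
\item[(ii)] Let $\ran Q$ have complex dimension $d<\infty$, and suppose it has no nontrivial real subspace invariant under $iH$ and $i\Gamma$. On $\ran Q$, the space $\mathcal C$ is then spanned by $Q$, and $\Sigma=mQ(0)/(2d)$. The limit is the Gamma law with shape $d$ and mean $m$.
\item[(iii)] Suppose that $H,\Gamma$ have no common invariant subspace of finite nonzero dimension in $\ran Q$, as happens when $H$ has continuous spectrum there. The elements of $\mathcal C$ are compact, so they vanish on $\ran Q$, and $\Sigma=0$. The rescaled tunneling converges to the constant $m$.
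\end{enumerate}

\section{Full expansions and their proofs}\label{full}

We first state the extension of (\ref{fraas}). In this section $Y=O(\eps^k)$ means that $\|Y\|_*\le C\eps^k$ and, when $L_2^*=-L_2$, also that $\|Y\|_p\le C\sqrt p\,\eps^k$ for all $p\ge2$.

\begin{thm}\label{local}
Consider the stationary case with (A) and (C), and let $N\ge0$. Suppose that the paths of $L_1$ have $N+1$ bounded derivatives, the last of which is $\frac12$-regular. Given $a_n(0)\in\ran P(0)$, define $b_0=0$ and, for $0\le n\le N$,
\begin{gather*}
\dot a_n=Ka_n+\dot Pb_n,\qquad b_{n+1}=L_1^{-1}(\dot Pa_n+Q\dot b_n),\\
\d I_n=\eps^{-1}L_1I_n\,\d s+\big(\eps^{-1/2}L_2I_n+L_2b_n\big)\,\d B,\qquad I_n(0)=0 .
\end{gather*}
Then $I_n=O(1)$. The solution of Eq.~(\ref{eq}) with $X(0)=\sum_{n=0}^N\eps^n(a_n(0)+b_n(0))$ satisfies (\ref{fraas}).
\end{thm}

The recursion for $a_n,b_n$ is that of \cite{AFGG,F}. In the setting of \cite{F}, the two-sided chain rule used there identifies $I_n$ with the backward integral in (\ref{fraas}). We do not need this fact.

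Theorems~\ref{main} and~\ref{local} follow from one estimate. Assume (A)--(D), and put $W=1+Q$ and $D=(-\cG(W))^{1/2}$. By (\ref{GQ}),
$$
\|Dy\|^2=(y,\Delta y)+(Qy,\Delta Qy)+\|PL_2Qy\|^2 .
$$
Condition (B) gives $PL_1Q=-P\Delta Q-PL_2^*PL_2Q$. Therefore
\begin{equation}\label{flow}
\|PL_1Qy\|+\|PL_2Qy\|\le C\|Dy\| .
\end{equation}
In words, the flow from $\ran Q$ into $\ran P$ is controlled by the dissipation of $W$.

We treat the two kinds of bound together. In \emph{case I} we set $p=2$, $\eta=\eps^\alpha$ and
$$
\tn Y^2=\|Y\|_*^2+\frac1\eps\E\int_0^1\|DY\|^2\d s,\qquad\nu(J)=\sup_\tau|\E J(\tau)| .
$$
In \emph{case II}, where $L_2^*=-L_2$ and $p\ge2$, we set $\eta=\sqrt p\,\eps^\alpha$ and
$$
\tn Y^2=\Big\|\sup_s\|Y\|^2+\frac1\eps\int_0^1\|DY\|^2\d s\Big\|_{L^{p/2}},\qquad
\nu(J)=\big\|\sup_s|J|\big\|_{L^{p/2}} .
$$
In both cases let $[g]=\E[(\int_0^1\|g\|^2\d s)^{p/2}]^{1/p}$. Then $[Y]\le\tn Y$, $[DY]\le\sqrt\eps\,\tn Y$ and $\sqrt\eps\le\eta$. The constants below do not depend on $p$.

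\begin{lem}[Basic estimate]\label{key}
Let $A$ be a bounded operator process.
\begin{enumerate}
\item[(a)] If $Y$ is driven by $AY+g$, then $\tn Y\le C(\|Y(0)\|+[g])$.
\item[(b)] Let $F$ be $\alpha$-regular with $PFP=QFQ=0$, and let $\tilde Y$ be driven by $\tilde g$. If $Y$ is driven by $AY+F\tilde Y$ and $Y(0)=0$, then
$$
\tn Y\le C\big(\eta\,\tn{\tilde Y}+\eps[\tilde g]\big).
$$
\end{enumerate}
\end{lem}
{\bf Proof:} (a) Let $J(s)=2\re\int_0^s(Y,Wg)\,\d t$. Since $1\le W\le2$ and $\dot W$ is bounded, (\ref{ito}) gives
\begin{multline*}
\|Y(s)\|^2+\frac1\eps\int_0^s\|DY\|^2\d t\le2\|Y(0)\|^2+C\int_0^s\|Y\|^2\d t\\
+J(s)+\eps^{-1/2}\int_0^s(Y,\cM(W)Y)\,\d B .
\end{multline*}
In case I, take expectations at fixed times and apply Gronwall's lemma, then take expectations at stopping times. In case II, $QL_2P=0$ implies $PL_2Q=0$, so $\cM(W)=[W,L_2]=0$, and Gronwall's lemma applies path by path. In both cases
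\begin{equation}\label{energy}
\tn Y^2\le C\big(\|Y(0)\|^2+\nu(J)\big).
\end{equation}
Part (a) follows because $\nu(J)\le4\tn Y\,[g]$.

(b) We use (\ref{energy}) with $g=F\tilde Y$. Note that $WF=2QFP+PFQ$, and define
$$
Z_1=\cS^{-1}(2QFP),\qquad Z_2=\cS^{-1}(QF^*P),\qquad Z=Z_1+Z_2^* .
$$
These processes are $\alpha$-regular. Indeed, the map $S\mapsto\cS(S)+S-QSP$ acts on the fixed space of all bounded operators and agrees with $\cS$ on the corner. It is $\alpha$-regular and has a uniformly bounded inverse, so the inverse is $\alpha$-regular too.

By (B),
$$
\cG(Z_j)=\cS(Z_j)+Z_jPL_1Q+L_2^*Z_jPL_2Q,\qquad\cG(Z_2^*)=\cG(Z_2)^* .
$$
Let $Z_\eps$ be given by Lemma~\ref{smooth}. Using (\ref{flow}) we obtain
$$
\big|(Y,[WF-\cG(Z_\eps)]\tilde Y)\big|\le C\big(\|DY\|\|\tilde Y\|+\|Y\|\|D\tilde Y\|+\eps^\alpha\|Y\|\|\tilde Y\|\big).
$$
Now multiply (\ref{ito}) for $(Y,Z_\eps\tilde Y)$ by $\eps$, and solve for $(Y,\cG(Z_\eps)\tilde Y)\,\d s$. By the bounds of Lemma~\ref{smooth}, this gives $J=J_1+J_2$, where
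\begin{align*}
|J_1(s)|\le{}&C\eps\|Y(s)\|\|\tilde Y(s)\|+C\int_0^1\big(\|DY\|\|\tilde Y\|+\|Y\|\|D\tilde Y\|\big)\,\d t\\
&+C\int_0^1\big(\eps^\alpha\|Y\|\|\tilde Y\|+\eps\|\tilde Y\|^2+\eps\|Y\|\|\tilde g\|\big)\,\d t,
\end{align*}
and $J_2$ is a continuous martingale with $J_2(0)=0$ and $\d\langle J_2\rangle\le C\eps\|Y\|^2\|\tilde Y\|^2\d s$.

In case I, $\nu(J_2)=0$. In case II we use the Burkholder--Davis--Gundy inequality in the form
$$\big\|\sup_s|J_2|\big\|_{L^q}\le C\sqrt q\,\big\|\langle J_2\rangle_1^{1/2}\big\|_{L^q},\qquad q\ge1,$$
with an absolute constant; see \cite{BY} for the growth in $q$. With $q=p/2$ it gives $\nu(J_2)\le C\sqrt{p\eps}\,\tn Y\,\tn{\tilde Y}$. We estimate $J_1$ by the Cauchy--Schwarz inequality, and (\ref{energy}) becomes
$$
\tn Y^2\le C\,\tn Y\big(\eta\,\tn{\tilde Y}+\eps[\tilde g]\big)+C\eps\,\tn{\tilde Y}^2 .
$$
Since $\tn Y$ is finite and $\sqrt\eps\le\eta$, this quadratic inequality proves (b). \hfill$\square$

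\medskip\noindent
{\bf Proof of Theorem~\ref{main}:} Put $u_n=\tn{X_n}$. Then $u_{-1}=0$, and $u_0\le C$ by Lemma~\ref{key}(a). By (\ref{terms}), $X_n$ is driven by $K(X_n-X_{n-1})$. For $n\ge1$ apply Lemma~\ref{key}(b) with
$$A=K,\qquad F=-K,\qquad\tilde Y=X_{n-1},\qquad\tilde g=K(X_{n-1}-X_{n-2}).$$
As $\eps\le\min(\eta,\eta^2)$, there is a constant $C_1\ge1$, independent of $n$, such that
$$
u_n\le C_1(\eta u_{n-1}+\eta^2u_{n-2}).
$$
By induction, $u_n\le u_0(2C_1\eta)^n$. Summing (\ref{terms}) shows that $R_n$ is driven by $-KX_{n-1}$, with $R_n(0)=0$. The same application of the lemma with $A=0$ gives the same bound for $\tn{R_n}$. \hfill$\square$

\begin{rem}\rm
For dephasing the series can be made completely explicit. In (\ref{sse}) take matrices $H=\sum_kE_kP_k$ and $\Gamma=\sum_k\gamma_kP_k$. Let $E_k,\gamma_k,\dot P_k$ be $\alpha$-regular, and let the points $(E_k,\gamma_k)$ be uniformly separated. By (\ref{eigen}), each $P_k$ satisfies (B)--(D), and $D=0$ for each of them. By linearity in $F$, Lemma~\ref{key} and the proof above remain valid with $K=\frac12\sum_k[\dot P_k,P_k]$. For this $K$ and its transport $T$,
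$$
U_0(s)=\sum_k\exp\Big(-\frac i\eps\int_0^sE_k\,\d t-\frac i{\sqrt\eps}\int_0^s\gamma_k\,\d B\Big)T(s)P_k(0).
$$
Every term (\ref{dyson}) is then an iterated integral of known phases.
\end{rem}

\noindent
{\bf Proof of Theorem~\ref{local}:} By Proposition~\ref{kernel} and (C), the resolvent of $L_1$ is uniformly bounded on a fixed small circle around $0$. The Riesz formulas show that $P$ and $L_1^{-1}Q$ are as regular as $L_1$. In particular, (B) and (D) hold with $\alpha=\frac12$. By induction, $a_n\in\ran P$ and $b_n\in\ran Q$, and both have $N+1-n$ bounded derivatives, the last being $\frac12$-regular. For $b_{N+1}$ this means that the process itself is $\frac12$-regular. Since $P\dot b_n=-\dot Pb_n$, the recursion gives
\begin{equation}\label{rec}
\dot a_n+\dot b_n=L_1b_{n+1}.
\end{equation}

We claim that if $h\in\ran Q$ is $\frac12$-regular, and $Y$ is driven by $h$ with $Y(0)=0$, then $Y=O(\sqrt\eps)$. Choose a unit vector $u(0)\in\ran P(0)$ and put $u=Tu(0)$. As $L_1u=L_2u=0$, the process $u$ is driven by $\dot u$ and has $Du=0$. The claim is Lemma~\ref{key}(b) with $A=0$, $\tilde Y=u$ and $F=h\,(u,\cdot)$.

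The process $Y_n=b_n+\eps^{-1/2}I_n$ is driven by $\dot b_n-\eps^{-1}L_1b_n$. By linearity, Lemma~\ref{key}(a) and the claim, $Y_n=O(\eps^{-1/2})$. Hence $I_n=O(1)$.

Finally, $a_n$ is driven by $\dot a_n$. By (\ref{rec}), the sum $\sum_{n=0}^N\eps^n(a_n+Y_n)$ is driven by
$$
\sum_{n=0}^N\eps^n\big(L_1b_{n+1}-\eps^{-1}L_1b_n\big)=\eps^NL_1b_{N+1},
$$
and it has the same initial value as $X$. By the claim it differs from $X$ by $O(\eps^{N+1/2})$. \hfill$\square$

\medskip
Some questions remain. Our estimates use the scalar product and the boundedness of the coefficients, so they do not address the Banach space problem raised in \cite{F} or unbounded generators. Also, when $P$ has a martingale part, Proposition~\ref{dich} shows that tunneling persists in the limit, but it does not identify the limiting motion.

\end{document}
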